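\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.5cm, centering]{geometry}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{main_theorem}{Theorem}
\renewcommand{\themain_theorem}{\Alph{main_theorem}}
\numberwithin{equation}{section}

\title[An $L^1$ ergodic theorem beyond polynomial gap ratios]
{A pointwise ergodic theorem in $L^1$ beyond polynomial gap ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a sequence of integers with $n(a_{n+1}/a_n - 1) \to \infty$ along which the pointwise ergodic theorem
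holds for all integrable functions. The sequence can be made to interlace with the values of any prescribed convex
function whose growth is at least quadratic and at most slightly superpolynomial. We deduce this from a weak type
$(1,1)$ inequality whose constant does not depend on the rate of growth.
\end{abstract}

\maketitle

\section{Introduction}
Let $(X, \calB, \mu)$ be a probability space with a measure preserving transformation $T : X \to X$. Given a strictly
increasing sequence $(a_n : n \in \NN)$ of positive integers, we consider the averages
\[
	A_N f(x) = \frac{1}{N} \sum_{n = 1}^N f\big(T^{a_n} x\big).
\]
The sequence is \emph{universally $L^p$-good} if $(A_N f : N \in \NN)$ converges almost everywhere for every such system
and every $f \in L^p(X, \mu)$. A standard measure of its sparseness is the size of the ratios $a_{n+1}/a_n$. For
$a_n = n^d$ they are about $1 + d/n$. Our first result says that an $L^1$-good sequence can exceed all of these
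polynomial rates at once.
\begin{main_theorem}
	\label{thm:A}
	There is a universally $L^1$-good sequence such that for all sufficiently large $n$,
	\begin{equation}
		\label{eq:ratio}
		\frac{a_{n+1}}{a_n} \geq 1 + \frac{(\log \log n)^{1/10}}{3n}.
	\end{equation}
	In particular, its counting function is slowly varying.
\end{main_theorem}
In fact, the position of each term can be prescribed up to half of a gap. We call a convex $C^1$ function
$\psi : [1, \infty) \to [1, \infty)$ \emph{admissible} if for all sufficiently large $t$,
\begin{equation}
	\label{eq:adm}
	2 \leq \frac{t \psi'(t)}{\psi(t)} \leq (\log \log t)^{1/10}.
\end{equation}
\begin{main_theorem}
	\label{thm:B}
	For every admissible $\psi$ there is a universally $L^1$-good sequence such that for all sufficiently large $n$,
	\begin{equation}
		\label{eq:inter}
		\psi(n) \leq a_n < \psi\big(n + \tfrac12\big).
	\end{equation}
	The limit of $A_N f$ is the conditional expectation of $f$ with respect to the $T$-invariant sets.
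\end{main_theorem}
Both theorems follow from a statement about the integers.
\begin{main_theorem}
	\label{thm:C}
	There is an absolute constant $C > 0$ with the following property. For every admissible $\psi$ there is a strictly
	increasing sequence of positive integers, satisfying \eqref{eq:inter} for all sufficiently large $n$, such that for
	all $f \in \ell^1(\ZZ)$ and $\alpha > 0$,
	\begin{equation}
		\label{eq:weak}
		\Big|\Big\{x \in \ZZ : \sup_{N \in \NN} \frac{1}{N} \sum_{n = 1}^N |f(x - a_n)| > \alpha \Big\}\Big|
		\leq \frac{C}{\alpha} \|f\|_{\ell^1},
	\end{equation}
	and for all $N \geq 2$,
	\begin{equation}
		\label{eq:cob}
		\sup_{\xi} \Big|\big(1 - e^{2\pi i \xi}\big) \frac{1}{N} \sum_{n = 1}^N e^{2 \pi i a_n \xi} \Big|
		\lesssim_\psi (\log N)^{-2}.
	\end{equation}
\end{main_theorem}

The question of how large the ratios of a good sequence can be goes back to Bellow \cite{bel}, who proved that lacunary
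sequences are bad. Jones and Wierdl \cite{jw} showed that ratios $1 + (\log n)^{-1/2+\epsilon}$ already rule out
$L^2$-goodness, see also \cite{mrw}. On the other hand, Jones, Lacey and Wierdl \cite{jlw} found $L^2$-good sequences with
ratios $1 + (\log n)^{-1-\epsilon}$. Recently, Daskalakis, Mirek and Wierdl \cite{dmw} proved that
$\lfloor \exp((\log n)^c) \rfloor$, $1 < c < 8/7$, is $L^p$-good for all $p > 1$.

Much less is known for $p = 1$. The squares are $L^p$-good for $p > 1$ by Bourgain \cite{bou}, but they are not
$L^1$-good by Buczolich and Mauldin \cite{bm}, and neither are higher powers or the primes \cite{lav2}. Rosenblatt and
Wierdl \cite[Conjecture 4.1]{rw} conjectured that no sequence with gaps tending to infinity is $L^1$-good. This was
disproved by Buczolich \cite{buc}, and by Urban and Zienkiewicz \cite{uz}, who treated $\lfloor n^c \rfloor$ for $c$ close
to $1$. Their range was enlarged in \cite{mir, ks}. Random sequences of subquadratic growth are $L^1$-good by LaVictoire
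\cite{lav1}, and those of quadratic growth by Burstein, Catani and Krause \cite{bck}. The work closest to ours is that of
Christ \cite{chr}, who constructed for each integer $d \geq 2$ an $L^1$-good sequence comparable to $n^d$. The problem of
going beyond these examples with a sequence of regular intermediate growth is raised in \cite{dmw}, for the particular
sequence studied there.

For all $L^1$-good sequences that we know from the literature, $\liminf n (a_{n+1}/a_n - 1)$ is finite. Let us stress
that \eqref{eq:ratio} asks for much more than a lower bound on $a_n$, or on $a_{n+1} - a_n$. Such bounds can be met by
making occasional large jumps and behaving tamely between them, as the block sequences of Bellow and Losert \cite{bl} do.
Under \eqref{eq:ratio}, \emph{every} dyadic block of indices is spread over an unbounded number of dyadic ranges of
values. Our construction is probabilistic. It does not decide the question of \cite{dmw} for
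$\lfloor \exp((\log n)^c) \rfloor$, and we do not claim that the rate in \eqref{eq:ratio} is optimal.

We now describe the proof. Let $\mu_k$ be the uniform measure on $\{a_n : 2^k \leq n < 2^{k+1}\}$. As in
\cite{uz, lav1, chr}, the values of $f$ larger than $2^k$ are removed by counting the points of $\supp \mu_k$, and the
remaining ones are treated by $\ell^2$ estimates off an exceptional set, following Fefferman \cite{fef}. In \cite{chr} the
$\ell^2$ estimate comes from a Fourier bound of size $\calO(2^{-k/2})$, with no loss. Weil's theorem provides it with a
constant growing with $d$, and independent sampling loses a logarithm. Any unbounded loss leaves an unbounded number of
scales $k$ uncontrolled.

We avoid the loss by choosing the $a_n$ in clusters. Each cluster is a fairly dense random subset of a translate of an
arithmetic progression $U$, which depends on $k$. A correlation estimate along $U$ lets us replace the clusters by the full
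translates at no cost. If averaging over $U$ lowers the height of $f$ substantially, this gain absorbs the logarithm. For
a single $U$ there may be no gain, since $f$ can be nearly invariant along $U$. The main point of the article is
Theorem \ref{thm:prog}. It gives a short list of progressions such that, for every sparse $f$, the gain fails only for a
small proportion of the mass of $f$, on average over the list. We use the progressions from the list in turn. Finally, we
give the clusters many different densities, so that each failure costs only a small fraction of a scale.

In the language of pseudorandomness, Theorem \ref{thm:prog} gives a linear condenser with very few seeds. Linear
condensers of a related kind over finite fields appear in \cite{lz, li}. We need one that is compatible with addition of
integers, and we prove it directly. The argument uses a pointwise form of Han's inequality \cite{han} and shifts of digits
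as in \cite{ds}. It then proceeds digit by digit, in the spirit of the local entropy averages of Hochman and Shmerkin
\cite{hs}.

The article is organized as follows. In Section \ref{sec:2} we recall some probabilistic inequalities and deduce Theorems
\ref{thm:A} and \ref{thm:B} from Theorem \ref{thm:C}. Section \ref{sec:3} contains the result on progressions. In Section
\ref{sec:4} we construct the sequence and verify \eqref{eq:cob}. The inequality \eqref{eq:weak} is proved in Section
\ref{sec:5}.

\subsection*{Notation}
We write $A \lesssim B$, or $A = \calO(B)$, if $|A| \leq CB$ for an absolute constant $C$. A subscript indicates what else
the constant may depend on. For a finitely supported $f$ on $\ZZ$ we set $\hat{f}(\xi) = \sum_x f(x) e^{2\pi i x \xi}$,
and we identify measures on $\ZZ$ with their densities. By $\calM$ we denote the centered Hardy--Littlewood maximal
operator on $\ZZ$.

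\section{Preliminaries}
\label{sec:2}
\subsection{Probabilistic inequalities}
We use the following standard bounds, see \cite{hoe, mcd}.
\begin{itemize}
	\item (Chernoff) If $S$ is a sum of independent Bernoulli variables and $0 < \epsilon \leq 1$, then
	$\PP(|S - \EE S| \geq \epsilon \EE S) \leq 2 \exp(-\epsilon^2 \EE S/3)$.
	\item (Hoeffding) If $S$ is a sum of $m$ independent variables with values in $[0,1]$, or of $m$ samples drawn without
	replacement from a finite list of numbers in $[0,1]$, then $\PP(S \leq \EE S - \epsilon m) \leq \exp(-2\epsilon^2 m)$.
	\item (McDiarmid) If $S$ is a function of $m$ independent variables which changes by at most $c$ when one of them is
	changed, then $\PP(S \geq \EE S + t) \leq \exp(-2t^2/(mc^2))$.
\end{itemize}
\begin{lemma}
	\label{lem:trig}
	Let $Y \geq 2$, and let $g_1, \ldots, g_w$ be independent random real functions on $\ZZ$, supported in $[0, Y]$, with
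	$\|g_i\|_{\ell^1} \leq 1$. Then with probability at least $1 - Y^{-2}$,
	\[
		\sup_\xi \Big|\sum_{i = 1}^w \big(\hat{g}_i(\xi) - \EE \hat{g}_i(\xi)\big)\Big| \lesssim \sqrt{w \log Y}.
	\]
\end{lemma}
\begin{proof}
	The sum is a trigonometric polynomial of degree at most $Y$. By Bernstein's inequality for the derivative, its supremum
	is at most twice its maximum over $\lceil 20 Y \rceil$ equally spaced points. At each of these points we apply
	Hoeffding's inequality to the real and imaginary parts.
\end{proof}

\subsection{Pointwise ergodic theorems}
\begin{proposition}
	Theorem \ref{thm:C} implies Theorems \ref{thm:A} and \ref{thm:B}.
\end{proposition}
\begin{proof}
	By Calder\'on's transference principle \cite{cal}, the estimate \eqref{eq:weak} implies that $\sup_N |A_N f|$ is of
	weak type $(1,1)$ on every system. Hence, for Theorem \ref{thm:B}, it is enough to identify the limit on a dense subset
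	of $L^1(X, \mu)$. Sums of bounded invariant functions and coboundaries $f = g - g \circ T$, $g \in L^\infty(X,\mu)$, form
	such a subset, and invariant functions are fixed by $A_N$. For a coboundary, \eqref{eq:cob} and the spectral theorem give
	$\|A_N f\|_{L^2} \lesssim_\psi (\log N)^{-2} \|g\|_{L^2}$. Thus, for $N_i = \lfloor 2^{\sqrt{i}} \rfloor$, we have
	$\sum_i \|A_{N_i} f\|_{L^2}^2 < \infty$, and so $A_{N_i} f \to 0$ almost everywhere. Since $f$ is bounded and
	$N_{i+1}/N_i \to 1$, the full sequence tends to zero almost everywhere.

	To get Theorem \ref{thm:A}, let $h(t) = \max\{2, (\log\log t)^{1/10}\}$ for $t \geq 3$, and $h(t) = 2$ otherwise. Set
	$\psi(t) = \exp \int_1^t h(s) s^{-1} {\rm d}s$. Both $h$ and $\psi(t)/t$ are non-decreasing, so $\psi$ is convex, and
	hence admissible. By \eqref{eq:inter}, for large $n$,
	\[
		\frac{a_{n+1}}{a_n} \geq \frac{\psi(n+1)}{\psi(n + \frac12)} \geq \exp\Big(\frac{h(n)}{2(n+1)}\Big)
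		\geq 1 + \frac{h(n)}{3n}.
	\]
	In particular, $a_{\lceil (1+\epsilon) n\rceil}/a_n \to \infty$ for every $\epsilon > 0$, which implies that the
	counting function is slowly varying.
\end{proof}

\section{Progressions and sparse sets}
\label{sec:3}
Throughout the rest of the article $L$ is a large integer and $\Lambda = \log L$. In the following theorem it is essential
that the number $F$ of progressions is much smaller than the logarithm of their length $V$.
\begin{theorem}
	\label{thm:prog}
	Let $L$ be sufficiently large, and let $L \leq \log_2 R_0 \leq 2 L \Lambda^{1/10}$. There are positive integers $R$, $V$,
	$F$ and $c_1, \ldots, c_F \in [R, 2R)$, with
	\begin{equation}
		\label{eq:par}
		2^{-L/100} R_0 \leq R \leq R_0, \qquad L^{9/10} \leq \log_2 V \leq L/\Lambda, \qquad F \leq L^{1/2},
	\end{equation}
	such that the following holds. For every $b : \ZZ/R\ZZ \to [0, \infty)$ with $|\supp b| \leq 2^{-L/2} R$ there are sets
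	$E_1, \ldots, E_F \subseteq \ZZ/R\ZZ$ satisfying
	\begin{equation}
		\label{eq:most}
		\frac{1}{F} \sum_{\sigma = 1}^F \sum_{y \notin E_\sigma} b(y) \lesssim \Lambda^{-1} \sum_y b(y),
	\end{equation}
	and, for all $\sigma$ and all $x \in \ZZ/R\ZZ$,
	\begin{equation}
		\label{eq:few}
		\big|\big\{0 \leq t < V : x + t c_\sigma \in E_\sigma \big\}\big| \leq V^{1/10}.
	\end{equation}
\end{theorem}
\begin{proof}
	We set
	\[
		\gamma = \Lambda^{-1/9}, \qquad m = \lceil \gamma^{-4} \rceil, \qquad m_0 = \lceil 20/\gamma \rceil,
		\qquad r = \lceil \Lambda^4 \rceil,
	\]
	and fix a prime $q \in [4^m, 2 \cdot 4^m]$. Let
	\[
		d = \Big\lfloor \frac{\log R_0}{r \log q} \Big\rfloor, \qquad u = \lfloor d/\Lambda \rfloor, \qquad
		Q = q^d, \qquad R = Q^r, \qquad V = q^u.
	\]
	Then $R_0/R \leq q^r = \exp(\calO(\Lambda^5))$ and $\log V = (1 + o(1)) \Lambda^{-5} \log R_0$, which gives the first two
	conditions in \eqref{eq:par}. Let $\varsigma_0$ be the uniform measure on $\{0, \ldots, d-u-1\}$. Since
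	$\log d \lesssim \Lambda$, Lemma \ref{lem:trig} provides a list $\Sigma$ of $\lceil \Lambda^6 \rceil$ elements of this
	set whose empirical measure $\varsigma$ satisfies
	\begin{equation}
		\label{eq:sampler}
		\sup_\xi |\hat\varsigma(\xi) - \hat\varsigma_0(\xi)| \leq \Lambda^{-2}.
	\end{equation}
	We identify $\FF_q$ with $\{0, \ldots, q-1\}$ and put $I = \{0, \ldots, r-1\}$. A \emph{seed} is a tuple
	\[
		\sigma = (l_a, j_a, \lambda_a)_{a = 1}^m \in (I \times \Sigma \times \FF_q)^m.
	\]
	The number $F$ of seeds satisfies $\log F \lesssim m^2 \lesssim \Lambda^{8/9}$, so $F \leq L^{1/2}$. We define
	$c_\sigma \in [R, 2R)$ by
	\[
		c_\sigma \equiv \sum_{a = 1}^m \lambda_a q^{j_a} Q^{l_a} \pmod R.
	\]

	We may assume that $b$ is a probability measure. Let $Z$ be a random element with law $b$. For $y \in \ZZ/R\ZZ$ we write
	$y_l$, $l \in I$, for its digits in base $Q$, and $y_{l, i}$, $0 \leq i < d$, for the digits of $y_l$ in base $q$. For
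	$A \subseteq I$ we set $y_A = (y_l : l \in A)$ and $A^c = I \setminus A$. The rest of the proof has five steps.

	\medskip
	\noindent
	{\bf Step 1.} For $y \in \supp b$ and $l \notin A$, let
	\[
		\Phi_y(l \mid A) = 1 + \log_Q \PP(Z_l = y_l \mid Z_A = y_A) \leq 1.
	\]
	We call $y$ \emph{regular} if $b(y) \geq R^{\gamma - 1}$ and
	\begin{equation}
		\label{eq:mono}
		\Phi_y(l \mid B) \geq \Phi_y(l \mid A) - \gamma/100, \qquad \text{whenever } A \subseteq B \text{ and } l \notin B.
	\end{equation}
	Since $\log_2 R \leq 2L\Lambda^{1/10}$, we have $|\supp b| \leq R^{1 - 2\gamma}$. Thus the first condition fails for $Z$
	with probability at most $R^{-\gamma}$. Next,
	\[
		\EE \, Q^{\Phi_Z(l \mid A) - \Phi_Z(l \mid B)}
		\leq \sum_{y_B} \PP(Z_B = y_B) \sum_{y_l} \PP(Z_l = y_l \mid Z_A = y_A) = 1,
	\]
	where the outer sum runs over the values taken by $Z_B$. By Markov's inequality, \eqref{eq:mono} fails with probability
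	at most $r 3^r Q^{-\gamma/100}$. As $\log Q \gtrsim L \Lambda^{-4}$, the element $Z$ is regular with probability
	$1 - \calO(\Lambda^{-1})$.

	In Steps 2--4 we fix a regular $y$, write $\Phi = \Phi_y$, and choose the seed uniformly at random.

	\medskip
	\noindent
	{\bf Step 2.} We call $(l_1, \ldots, l_m)$ \emph{rich} if, for $J = \{l_1, \ldots, l_m\}$, at least $\gamma m/16$ indices
	$a$ satisfy $\Phi(l_a \mid J^c) \geq \gamma/5$. Let $\delta$ be the probability that the tuple is not rich. We claim
	that $\delta \lesssim \Lambda^{-1}$.

	For $1 \leq s \leq r$, let $e_s$ be the mean of $\Phi(l \mid K^c)$ over all pairs $l \in K \subseteq I$ with $|K| = s$.
	Revealing the digits of $y$ in a random order, we get
	\[
		e_1 + \cdots + e_r = \log_Q(R \, b(y)) \geq \gamma r.
	\]
	Moreover, $e_s \leq 1$, and by \eqref{eq:mono} we have $e_{s'} \leq e_s + \gamma/100$ for $s' \geq s$. Consequently,
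	\begin{equation}
		\label{eq:han}
		e_s \geq \gamma/2, \qquad \text{for all } s \leq \gamma r/4.
	\end{equation}
	Indeed, $\gamma r \leq s + (r-s)(e_s + \gamma/100)$, so $e_s + \gamma/100 \geq 3\gamma/4$.

	Let $\kappa = \lfloor \gamma r/(4m) \rfloor$. We extend the tuple to independent uniform elements
	$l_1, \ldots, l_{\kappa m}$ of $I$, and denote by $K$ the set of their values. An index $a$ is \emph{free} if
	$\Phi(l_a \mid K^c) \geq \gamma/4$. Given $|K|$, the pair $(l_a, K)$ is uniformly distributed. Hence, by \eqref{eq:han}
	and $\Phi \leq 1$, each index is free with probability at least $\gamma/4$. Therefore, the event $\calG$ that at least a
	proportion $\gamma/8$ of all indices is free has probability $\theta \geq \gamma/8$.

	We split the long tuple into $\kappa$ consecutive blocks of length $m$. Let $\calB_i$ be the event that the $i$th block is
	not rich. These events are independent and have probability $\delta$. By \eqref{eq:mono}, a block with at least
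	$\gamma m/16$ free indices is rich. Given the multiset of all the $l_a$, the first block is a sample without replacement.
	So by Hoeffding's inequality,
	\[
		\PP(\calB_1 \cap \calG) \leq \theta \exp(-\gamma^2 m/128).
	\]
	On the other hand, by symmetry and the Cauchy--Schwarz inequality,
	\[
		\PP(\calB_1 \cap \calG) = \EE\Big(\ind{\calG} \cdot \frac{1}{\kappa} \sum_{i = 1}^\kappa \ind{\calB_i}\Big)
		\geq \theta \delta - \sqrt{\theta \delta/\kappa}.
	\]
	Thus $\delta \leq 2\exp(-\gamma^2 m/128) + (\theta\kappa)^{-1}$. Since $\gamma^2 m \geq \Lambda^{2/9}$ and
	$\theta \kappa \gtrsim \Lambda^3$, the claim follows.

	Let us also note that $l_1, \ldots, l_m$ are distinct with probability at least
	$1 - m^2/r = 1 - \calO(\Lambda^{-1})$.

	\medskip
	\noindent
	{\bf Step 3.} Suppose that $l_1, \ldots, l_m$ are distinct. For $l \in J$, $0 \leq i < d$, and any $z \in \ZZ/R\ZZ$, we
	define
	\[
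		H_{l, i}(z) = \Big\{\zeta \in \FF_q :
		\PP\big(Z_{l, i} = \zeta \mid Z_{J^c} = z_{J^c},\ Z_l \equiv z_l \bmod q^i \big) \geq q^{\gamma/10 - 1} \Big\}.
	\]
	If the condition has probability zero, this set is taken to be empty. It depends only on $z_{J^c}$ and $z_l \bmod q^i$,
	and
	\begin{equation}
		\label{eq:heavy}
		|H_{l, i}(z)| \leq q^{1 - \gamma/10}.
	\end{equation}
	For $0 \leq i < u$ and $\tau \in \FF_q$, we set
	\[
		n_i(z, \tau) = \big|\big\{1 \leq a \leq m : z_{l_a, j_a + i} + \lambda_a \tau \in H_{l_a, j_a+i}(z) \big\}\big|.
	\]
	We claim that if the tuple is also rich, then for a uniformly random $i \in \{0, \ldots, u-1\}$ and random
	$j_1, \ldots, j_m$,
	\begin{equation}
		\label{eq:many}
		\PP\big(n_i(y, 0) < m_0\big) \lesssim \Lambda^{-1}.
	\end{equation}
	Let $l \in J$ satisfy $\Phi(l \mid J^c) \geq \gamma/5$, and let $D_l = \{0 \leq i < d : y_{l, i} \in H_{l, i}(y)\}$. The
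	product over $0 \leq i < d$ of the numbers
	\[
		q \, \PP\big(Z_{l, i} = y_{l, i} \mid Z_{J^c} = y_{J^c},\ Z_l \equiv y_l \bmod q^i\big)
	\]
	is at least $q^{\gamma d/5}$. Each factor is at most $q$, and is less than $q^{\gamma/10}$ when $i \notin D_l$. Hence,
	$|D_l| \geq \gamma d/10$, and for $0 \leq i < u$,
	\[
		\varsigma_0(D_l - i) \geq (|D_l| - u)/d \geq \gamma/15.
	\]
	By \eqref{eq:sampler} and Plancherel's theorem,
	$\sum_{i \in \ZZ} |\varsigma(D_l - i) - \varsigma_0(D_l - i)|^2 \leq \Lambda^{-4} d$. Therefore, apart from
	$\calO(m \gamma^{-2} \Lambda^{-4} d) = \calO(u \Lambda^{-2})$ values of $i < u$, we have
	$\varsigma(D_l - i) \geq \gamma/30$ for all such $l$ simultaneously. For each of the remaining $i$, the number
	$n_i(y, 0)$ is a sum of independent Bernoulli variables with mean at least
	\[
		\frac{\gamma m}{16} \cdot \frac{\gamma}{30} \geq \frac{\Lambda^{2/9}}{480} \geq 2 m_0.
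	\]
	Now \eqref{eq:many} follows from Chernoff's bound.

	\medskip
	\noindent
	{\bf Step 4.} We say that $z$ is \emph{isolated at} $i$ if $n_i(z, 0) \geq m_0$ and $n_i(z, \tau) < m_0$ for all
	$\tau \neq 0$. Let $E_\sigma$ be the set of those $z$ which are isolated at all but at most $u/20$ values
	$i \in \{0, \ldots, u-1\}$. If the $l_a$ are not distinct, we put $E_\sigma = \emptyset$.

	The sets $H_{l, i}(y)$ do not depend on the $\lambda_a$, and for $\tau \neq 0$ the elements $\lambda_a \tau$ are
	independent and uniform in $\FF_q$. Thus, by \eqref{eq:heavy}, for any fixed $i$, $(l_a)$ and $(j_a)$,
	\[
		\PP\big(n_i(y, \tau) \geq m_0 \text{ for some } \tau \neq 0\big) \leq q \, 2^m q^{-\gamma m_0/10}
		\leq 2^m/q \leq 2^{-m}.
	\]
	Together with Steps 2 and 3, this shows that $y \notin E_\sigma$ with probability $\calO(\Lambda^{-1})$, where we have
	applied Markov's inequality to the number of $i$ at which $y$ is not isolated. In view of Step 1, we obtain
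	\eqref{eq:most}.

	\medskip
	\noindent
	{\bf Step 5.} It remains to prove \eqref{eq:few}. We may assume that the $l_a$ are distinct. Let $z(t) = x + t c_\sigma$.
	For $0 \leq t < V$ we have $\lambda_a q^{j_a} t < Q$. So these numbers are the base $Q$ digits of $t c_\sigma \bmod R$ at
	the places $l_a$, and all its other digits vanish. Consequently,
	\[
		z(t)_{l_a} \equiv x_{l_a} + \varepsilon_{l_a} + \lambda_a q^{j_a} t, \qquad
		z(t)_l \equiv x_l + \varepsilon_l \quad (l \notin J)
	\]
	modulo $Q$, where $\varepsilon = \varepsilon(t) \in \{0, 1\}^r$ is the vector of carries.

	Suppose that $t \neq t'$ have the same vector of carries, and let $i$ be the lowest place where their base $q$ digits
	differ. Then $t' - t \equiv \tau q^i \bmod q^{i+1}$ for some $\tau \neq 0$. Hence $z(t')_{J^c} = z(t)_{J^c}$, and for every
	$a$,
	\[
		z(t')_{l_a} \equiv z(t)_{l_a} + \lambda_a \tau q^{j_a + i} \pmod{q^{j_a + i + 1}}.
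	\]
	It follows that the sets $H_{l_a, j_a+i}$ are the same for both points, and $n_i(z(t'), 0) = n_i(z(t), \tau)$. In
	particular, $z(t)$ and $z(t')$ cannot both be isolated at $i$.

	Therefore, $t$ is determined by its vector of carries, the set of $i$ at which $z(t)$ is not isolated, and its digits at
	these places. The number of $t$ with $z(t) \in E_\sigma$ is thus at most $2^r 2^u q^{u/20}$. Since $r \leq u$ and
	$q \geq 4^{20}$, this does not exceed $V^{1/10}$.
\end{proof}

\section{Construction of the sequence}
\label{sec:4}
We fix an admissible $\psi$ and an integer $L_0$ which is sufficiently large in terms of $\psi$. For $n < 2^{L_0}$ we set
$a_n = n$. Let $L_{e+1} = L_e + \lfloor L_e/\log L_e \rfloor$. We call the set of integers $k \in [L_e, L_{e+1})$ an
\emph{epoch}.

\subsection{Parameters}
Let us fix an epoch and write $L = L_e$, $L' = L_{e+1}$. We set
\[
	R_0 = 2^{-L/10} \psi\big(2^L\big), \qquad Y = \big\lceil 2 \psi\big(2^{L'}\big) \big\rceil.
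\]
By \eqref{eq:adm}, $L \leq \log_2 R_0 \leq 2L\Lambda^{1/10}$, and
\begin{equation}
	\label{eq:Y}
	Y \leq 2^{L/100} \psi\big(2^L\big), \qquad \log Y \lesssim L \Lambda^{1/10}.
\end{equation}
Let $R$, $V$, $F$ and $c_1, \ldots, c_F$ be given by Theorem \ref{thm:prog}. From \eqref{eq:par} and \eqref{eq:Y} we get
\begin{equation}
	\label{eq:room}
	Y \leq 2^{L/8} R, \qquad 2^F L^{10} \leq V^{1/1000}.
\end{equation}
Let $U_\sigma = \{t c_\sigma : 0 \leq t < V\}$, and let $\upsilon_\sigma$ be the uniform probability measure on $U_\sigma$.
Observe that $U_\sigma \subseteq [0, \psi(2^L)]$.

Now let $k$ belong to the epoch. We write $N = 2^k$, and we let $\sigma = \sigma(k) \in \{1, \ldots, F\}$ be congruent to $k$
modulo $F$. For $N \leq n < 2N$ we set
\[
	I_n = \ZZ \cap \big[\psi(n), \psi(n + \tfrac12)\big), \qquad \Delta_n = \psi(n + \tfrac12) - \psi(n).
\]
By convexity and \eqref{eq:adm}, the sequence $\Delta_n$ is non-decreasing, and
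\begin{equation}
	\label{eq:cell}
	2 \leq \psi(n)/n \leq \Delta_n \leq \Lambda Y 2^{-L} < R.
\end{equation}
In particular, $I_n$ contains at most one point of any translate of $U_\sigma$.

Consider the function on $\ZZ$ equal to $1/\Delta_N$ on $[0, \psi(N+\frac12))$, to $1/\Delta_n$ on
$[\psi(n - \frac12), \psi(n + \frac12))$ for $N < n < 2N$, and to zero elsewhere. By convexity and \eqref{eq:cell}, its sum
lies between $N/2$ and $5N$. Let $\beta_k$ be the probability measure proportional to it. Then $\beta_k$ is non-increasing on
$[0, \infty)$, it is bounded by $2/\psi(N)$, and $\beta_k(I_n) \geq 1/(10N)$. Let
\[
	\bar\pi_k = \beta_k * \upsilon_\sigma.
\]
This measure is supported in $[0, Y)$. On $[\psi(N), \infty)$ it is non-increasing and not smaller than $\beta_k$. Hence,
\begin{equation}
	\label{eq:mean}
	\bar\pi_k \leq 2/\psi(N), \qquad \bar\pi_k(I_n) \geq 1/(10 N).
\end{equation}
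Moreover, $\bar\pi_k$ has a non-increasing majorant on $[0, \infty)$ with sum at most $4$. Thus for $f \geq 0$,
\begin{equation}
	\label{eq:HL}
	\bar\pi_k * f \leq 8 \calM f.
\end{equation}

\subsection{Clusters}
Let $v = \lfloor \frac45 \log_2 V \rfloor$ and $w_{k, j} = 2^{k + j - v}$ for $1 \leq j \leq F$. Then
\begin{equation}
	\label{eq:w}
	w_{k, j} \geq N V^{-4/5} \geq 2^{L/2}, \qquad \sum_{j = 1}^F w_{k, j} \leq 2^{F+2} N V^{-4/5}.
\end{equation}
Let $\omega_{k, j}$ be the empirical probability measure of $w_{k, j}$ independent samples from $\beta_k$. We define
\[
	\omega_k = \frac{1}{F} \sum_{j = 1}^F \omega_{k, j}, \qquad \pi_k = \omega_k * \upsilon_\sigma,
\]
so that $\EE \pi_k = \bar\pi_k$. Finally, for $1 \leq s \leq N$, let
\[
	\chi_{k, s} = \sum_{N \leq n < N+s} \frac{\ind{I_n}}{N \bar\pi_k(I_n)}.
\]
By \eqref{eq:mean}, $0 \leq \chi_{k, s} \leq 10$.
\begin{lemma}
	\label{lem:clusters}
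	The samples can be chosen so that for all $1 \leq j \leq F$, $N \leq n < 2N$, $1 \leq s \leq N$, and all $\xi$,
	\begin{align}
		\label{eq:P1}
		|\hat\omega_{k, j}(\xi) - \hat\beta_k(\xi)|^2 &\leq L^2/w_{k, j}, \\
		\label{eq:P2}
		|\pi_k(I_n)/\bar\pi_k(I_n) - 1| &\leq V^{-1/20}, \\
		\label{eq:P3}
		\big|\big(\chi_{k, s} \cdot (\pi_k - \bar\pi_k)\big)^\wedge(\xi)\big| &\leq 2^{-L/8}.
	\end{align}
\end{lemma}
\begin{proof}
	For a sample $W$, we apply Lemma \ref{lem:trig} to $\delta_W$ and to
	$\frac{1}{10} \chi_{k, s} \cdot (\delta_W * \upsilon_\sigma)$, separately for each $j$ and $s$. In view of \eqref{eq:Y}
	and \eqref{eq:w}, this gives \eqref{eq:P1} and \eqref{eq:P3} outside an event of probability $\calO(NF/Y^2)$.

	By \eqref{eq:cell}, $V w_{k, j} (\omega_{k, j} * \upsilon_\sigma)(I_n)$ is a sum of independent Bernoulli variables. Its
	mean is $V w_{k, j} \bar\pi_k(I_n) \geq V^{1/5}/10$. Hence, by Chernoff's bound, \eqref{eq:P2} holds outside an event of
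	probability $2NF \exp(-V^{1/10}/30)$. The sum of the two probabilities is less than one.
\end{proof}

\subsection{The sequence}
We fix the measures given by Lemma \ref{lem:clusters}. For $N \leq n < 2N$ we choose $a_n \in I_n$ independently, with law
$\rho_n = \ind{I_n} \pi_k/\pi_k(I_n)$. The resulting sequence is strictly increasing and satisfies \eqref{eq:inter} for
$n \geq 2^{L_0}$. Let
\[
	\mu_{k, s} = \frac{1}{N} \sum_{N \leq n < N+s} \delta_{a_n}, \qquad
	\nu_{k, s} = \frac{1}{N} \sum_{N \leq n < N+s} (\delta_{a_n} - \rho_n),
\]
and $\mu_k = \mu_{k, N}$, $\nu_k = \nu_{k, N}$. By \eqref{eq:mean} and \eqref{eq:P2} we have $\pi_k(I_n) \geq 1/(20N)$. As the
sets $I_n$ are disjoint, we get
\begin{equation}
	\label{eq:dom}
	\mu_k \leq 20 \pi_k + \nu_k, \qquad \|\nu_k\|_{\ell^2}^2 \leq 2/N, \qquad \supp \nu_k \subseteq \supp \pi_k.
\end{equation}
\begin{lemma}
	\label{lem:points}
	The points $a_n$ can be chosen so that for all $1 \leq s \leq N$, all $\xi$, and all integers $y \neq y'$,
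	\begin{align}
		\label{eq:P4}
		|\hat\nu_{k, s}(\xi)| &\leq 2^{-L/8}, \\
		\label{eq:P5}
		\sum_{z \in U_\sigma} \nu_k(y + z) \nu_k(y' + z) &\leq L V^{1/2} N^{-2}.
	\end{align}
\end{lemma}
\begin{proof}
	By Lemma \ref{lem:trig}, \eqref{eq:P4} holds outside an event of probability $N/Y^2$. Let $S$ be the left-hand side of
	\eqref{eq:P5} multiplied by $N^2$. The values of $\nu_k$ at two distinct points have mean zero. They are independent
	unless the points lie in the same $I_n$, in which case their covariance is non-positive. Thus $\EE S \leq 0$.

	Furthermore, $S$ depends on at most $2V$ of the variables $a_n$. Changing one of them alters $N\nu_k$ by $1$ at two points.
	Each point occurs in at most two terms of $S$, and $|N \nu_k| \leq 1$, so $S$ changes by at most $4$. By McDiarmid's
	inequality, $\PP(S > L V^{1/2}) \leq \exp(-L^2/16)$. Since $S$ vanishes unless $|y|, |y'| < Y$, a union bound and
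	\eqref{eq:Y} finish the proof.
\end{proof}
We make these choices for every $k \geq L_0$, which completes the construction.
\begin{proposition}
	The sequence $(a_n)$ satisfies \eqref{eq:cob}.
\end{proposition}
\begin{proof}
	By \eqref{eq:P2}, the measure $\mu_{k, s} - \nu_{k, s}$ differs from $\chi_{k, s} \pi_k$ by at most $V^{-1/20}$ in
	$\ell^1$. Hence, by \eqref{eq:P3} and \eqref{eq:P4},
	\[
		\big|\hat\mu_{k, s}(\xi) - (\chi_{k, s} \bar\pi_k)^\wedge(\xi)\big| \leq V^{-1/20} + 2^{1 - L/8}.
	\]
	On each $I_n$ the function $\chi_{k, s} \bar\pi_k$ is non-increasing and bounded by $20/\psi(N)$, and it vanishes outside
	these intervals. So its total variation is at most $40N/\psi(N) \lesssim_\psi 1/N$. Since $k \leq 2L$, we conclude that
	\[
		\big|\big(1 - e^{2\pi i \xi}\big) \hat\mu_{k, s}(\xi)\big| \lesssim_\psi k^{-2}.
	\]
	Splitting the sum in \eqref{eq:cob} into dyadic blocks of indices, the last of which may be incomplete, we obtain the
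	assertion.
\end{proof}

\section{Maximal estimates}
\label{sec:5}
The aim of this section is to prove \eqref{eq:weak}. We start with two lemmas concerning a single epoch. The first one
allows us to replace $\mu_k$ by $\pi_k$. Its first term has no logarithmic loss.

\subsection{Filling in the clusters}
\begin{lemma}
	\label{lem:fill}
	For every $k$ in the epoch and every non-negative $g \in \ell^1(\ZZ)$,
	\[
		\big|\big\{|\nu_k * g| > 1\big\}\big| \leq 2^{1-k} \|g\|_{\ell^2}^2 + V^{-1/25} \|g\|_{\ell^1}.
	\]
\end{lemma}
\begin{proof}
	Let $U = U_{\sigma(k)}$ and $\Gamma = \supp \pi_k - U$. Since $\Gamma \subseteq \supp \omega_k + U - U$, and
	$|U - U| \leq 2V$, by \eqref{eq:w} we have $|\Gamma| \leq 2^{F+3} N V^{1/5}$. For $x \in \ZZ$,
	\[
		\sum_{z \in U} |\nu_k * g(x + z)|^2
		= \sum_{y, y' \in \Gamma} g(x - y) g(x - y') \sum_{z \in U} \nu_k(y + z) \nu_k(y' + z).
	\]
	We separate the terms with $y = y'$, and apply \eqref{eq:P5} to the others. As $g \geq 0$, the right-hand side is at most
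	\[
		\sum_{z \in U} \big(\nu_k^2 * g^2\big)(x + z) + L V^{1/2} N^{-2} \big(\ind{\Gamma} * g(x)\big)^2.
	\]
	The proportion of $z \in U$ with $|\nu_k * g(x+z)| > 1$ is at most $1$, and also at most $V^{-1}$ times this bound.
	Since $\min\{1, t^2\} \leq t$ for $t \geq 0$, it does not exceed
	\[
		\frac{1}{V} \sum_{z \in U} \big(\nu_k^2 * g^2\big)(x + z) + L^{1/2} V^{-1/4} N^{-1} \, \ind{\Gamma} * g(x).
	\]
	Summing over $x$, we get
	\[
		\big|\big\{|\nu_k * g| > 1\big\}\big|
		\leq \|\nu_k\|_{\ell^2}^2 \|g\|_{\ell^2}^2 + 2^{F+3} L^{1/2} V^{-1/20} \|g\|_{\ell^1},
	\]
	and the lemma follows from \eqref{eq:dom} and \eqref{eq:room}.
\end{proof}

\subsection{Scales sharing a progression}
The next lemma exploits the different sizes $w_{k, j}$. It loses a factor $\Lambda$, which will be recovered from
\eqref{eq:most}.
\begin{lemma}
	\label{lem:share}
	Let $1 \leq \sigma \leq F$, and let $G \in \ell^1(\ZZ)$ be non-negative. Outside a set of cardinality
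	$\calO(\Lambda F^{-1} \|G\|_{\ell^1})$, for all $k$ in the epoch with $\sigma(k) = \sigma$, we have
	\[
		\omega_k * G \leq \beta_k * G + 2.
	\]
\end{lemma}
\begin{proof}
	All the sums below run over these $k$ and over $1 \leq j \leq F$. The exponents $k + j$ are then pairwise distinct, so the
	$w_{k, j}$ are distinct powers of two. We write $G = G^-_{k, j} + G^0_{k, j} + G^+_{k, j}$, where the three terms are the
	restrictions of $G$ to the sets
	\[
		\{G \leq w_{k, j}/L^2\}, \qquad \{w_{k, j}/L^2 < G \leq F w_{k, j}\}, \qquad \{G > F w_{k, j}\},
	\]
	respectively. The union of the supports of $\omega_{k, j} * G^+_{k, j}$ has cardinality at most
	\[
		\sum_{k, j} w_{k, j} \big|\{G > F w_{k, j}\}\big| \leq \frac{2}{F} \|G\|_{\ell^1}.
	\]
	Each point lies in the support of at most $1 + \log_2(F L^2) \lesssim \Lambda$ of the functions $G^0_{k, j}$, thus
	\[
		\sum_k \Big\|\frac{1}{F} \sum_j \omega_{k, j} * G^0_{k, j}\Big\|_{\ell^1} \lesssim \frac{\Lambda}{F} \|G\|_{\ell^1}.
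	\]
	Lastly, by the Cauchy--Schwarz inequality and \eqref{eq:P1},
	\[
		\sum_k \Big\|\frac{1}{F} \sum_j (\omega_{k, j} - \beta_k) * G^-_{k, j}\Big\|_{\ell^2}^2
		\leq \frac{1}{F} \sum_{k, j} \frac{L^2}{w_{k, j}} \big\|G^-_{k, j}\big\|_{\ell^2}^2
		\leq \frac{2}{F} \|G\|_{\ell^1}.
	\]
	Since $\beta_k * G^-_{k, j} \leq \beta_k * G$, it remains to apply Chebyshev's inequality at height one to the last two
	estimates.
\end{proof}

\subsection{The weak type inequality}
\begin{theorem}
	\label{thm:max}
	For every non-negative $f \in \ell^1(\ZZ)$,
	\[
		\Big|\Big\{\sup_{k \geq L_0} \mu_k * f > 221\Big\}\Big| \lesssim \|f\|_{\ell^1}.
	\]
\end{theorem}
\begin{proof}
	Let $f_k = f \ind{\{f \leq 2^k\}}$, and let
	\[
		\Omega = \{\calM f > 1\} \cup \bigcup_{k \geq L_0} \big(\supp \mu_k + \{f > 2^k\}\big)
		\cup \bigcup_{k \geq L_0} \big\{|\nu_k * f_k| > 1\big\}.
	\]
	We have
	\[
		\sum_k 2^k \big|\{f > 2^k\}\big| \leq 2 \|f\|_{\ell^1}, \qquad
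		\sum_k 2^{-k} \|f_k\|_{\ell^2}^2 \leq 2 \|f\|_{\ell^1}.
	\]
	Moreover, the parameters of the epoch containing $k$ satisfy $L \leq k \leq 2L$ and $V \geq 2^{L^{9/10}}$, so
	$\sum_k L^2 V^{-1/25} \lesssim 1$. Hence, by Lemma \ref{lem:fill} and the Hardy--Littlewood inequality,
	$|\Omega| \lesssim \|f\|_{\ell^1}$. By \eqref{eq:dom}, outside $\Omega$,
	\[
		\mu_k * f = \mu_k * f_k \leq 20 \, \pi_k * f_k + 1.
	\]
	It is therefore enough to show that $\pi_k * f_k \leq 11$ for all $k \geq L_0$, outside $\Omega$ and a further set of
	cardinality $\calO(\|f\|_{\ell^1})$.

	Let us fix an epoch $[L, L') = [L_e, L_{e+1})$, and set
	\[
		b_e = f \ind{\{2^L/V < f \leq 2^{L'}\}}.
	\]
	We partition $\ZZ$ into intervals of length $Y$, and call such an interval $P$ \emph{light} if
	$\sum_{y \in P} f(y) \leq 5Y$. If $x \notin \Omega$, then $\calM f(x) \leq 1$, so the intervals meeting $(x - Y, x]$ are
	light. Thus only light intervals contribute to $\pi_k * f_k(x)$.

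	For a light interval $P$, by \eqref{eq:par} and \eqref{eq:room},
	\[
		|P \cap \supp b_e| \leq 5 Y V 2^{-L} \leq 2^{-L/2} R.
	\]
	Hence, Theorem \ref{thm:prog} applies to the push-forward of $b_e \ind{P}$ to $\ZZ/R\ZZ$, and provides sets
	$E_{P, \sigma}$. Let $b'_\sigma$ be the restriction of $b_e$ to those points $y$ of light intervals $P$ for which
	$y \bmod R \in E_{P, \sigma}$. Let $b''_\sigma$ be its restriction to the other points of light intervals. By
	\eqref{eq:most},
	\begin{equation}
		\label{eq:bad}
		\sum_{\sigma = 1}^F \|b''_\sigma\|_{\ell^1} \lesssim \frac{F}{\Lambda} \|b_e\|_{\ell^1}.
	\end{equation}
	For $k$ in the epoch and $\sigma = \sigma(k)$, we define
	\[
		g_k = \upsilon_\sigma * \Big(f \ind{\{f \leq 2^L/V\}} + b'_\sigma \ind{\{f \leq 2^k\}}\Big), \qquad
		G_\sigma = \upsilon_\sigma * b''_\sigma.
	\]
	Then $g_k + G_\sigma \leq \upsilon_\sigma * f$. So, by \eqref{eq:HL}, outside $\Omega$ we have
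	\begin{equation}
		\label{eq:split}
		\pi_k * f_k \leq \omega_k * g_k + \omega_k * G_\sigma, \qquad \beta_k * (g_k + G_\sigma) \leq 8.
	\end{equation}

	We first treat $g_k$. The set $x - U_\sigma$ is a translate of $U_\sigma$ and meets at most two intervals of the partition.
	Therefore, by \eqref{eq:few},
	\[
		g_k \leq 2^L/V + 2 \cdot 2^k V^{-9/10} \leq 3 \cdot 2^k V^{-9/10}.
	\]
	Since $\|g_k\|_{\ell^1} \leq \|f\|_{\ell^1}$, from \eqref{eq:P1} and \eqref{eq:w} we obtain
	\[
		\|(\omega_k - \beta_k) * g_k\|_{\ell^2}^2 \leq L^2 2^{-k} V^{4/5} \|g_k\|_{\ell^\infty} \|g_k\|_{\ell^1}
		\leq 3 L^2 V^{-1/10} \|f\|_{\ell^1}.
	\]
	The right-hand side is summable over all $k \geq L_0$. Thus, outside a set of cardinality $\calO(\|f\|_{\ell^1})$, for all
	$k \geq L_0$,
	\begin{equation}
		\label{eq:good}
		\omega_k * g_k \leq \beta_k * g_k + 1.
	\end{equation}

	Next, we apply Lemma \ref{lem:share} to each $G_\sigma$. For all $k$ in the epoch we get
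	\begin{equation}
		\label{eq:rest}
		\omega_k * G_{\sigma(k)} \leq \beta_k * G_{\sigma(k)} + 2,
	\end{equation}
	outside a set whose cardinality, by \eqref{eq:bad}, is bounded by a constant multiple of
	\[
		\frac{\Lambda}{F} \sum_{\sigma = 1}^F \|b''_\sigma\|_{\ell^1} \lesssim \|b_e\|_{\ell^1}.
	\]
	For $e \geq 2$ we have $L - \log_2 V \geq L_e - L_e/\log L_e \geq L_{e-2}$. Hence the supports of the functions $b_e$ have
	bounded overlap, and $\sum_e \|b_e\|_{\ell^1} \lesssim \|f\|_{\ell^1}$.

	Outside all of these exceptional sets, \eqref{eq:split}, \eqref{eq:good} and \eqref{eq:rest} give
	$\pi_k * f_k \leq 11$, as required.
\end{proof}

Finally, since $a_n = n$ for $n < 2^{L_0}$, for every $f \geq 0$ and $N \in \NN$ we have
\[
	\frac{1}{N} \sum_{n = 1}^N f(x - a_n) \leq 3 \calM f(x) + 2 \sup_{k \geq L_0} \mu_k * f(x).
\]
By homogeneity, Theorem \ref{thm:max} yields \eqref{eq:weak} with an absolute constant. This completes the proof of Theorem
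\ref{thm:C}.

\end{document}
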